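\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\renewenvironment{proof}[1][\proofname]{\medskip\noindent{\bfseries #1: }}{\hfill$\blacksquare$\medskip}

\newcommand{\cP}{{\cal P}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bias}{{\rm bias}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ISO}{{\rm ISO}}
\newcommand{\Had}{{\rm Had}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short Proofs vs No Proofs in Graph Property Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Merlin--Arthur proof of proximity is an untrusted string that a verifier reads in full before using a few queries to decide whether its input has a property or is far from having it. Gur and Rothblum showed that for general properties, a proof of logarithmic length can reduce the number of queries from polynomial to constant. We determine how much such proofs can help for properties of dense graphs. If a property of $n$-vertex graphs can be verified with a $p$-bit proof and a constant number of queries, then it can be tested without a proof using $2^{2^{O(1+p/n)}}$ queries, and this bound is tight. Thus proofs of length $O(n)$ yield only the testable properties, while proofs of any superlinear length yield more.

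We also show that the obvious $O(n\log n)$-bit proof of graph isomorphism is optimal, and that a question of Fischer, Goldhirsh and Lachish has a negative answer, even for graph properties. Our main theorem fails for $3$-uniform hypergraphs and for verifiers that make quantum queries.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph property is a family of graphs that is invariant under relabeling the vertices. An $n$-vertex graph is {\em $\epsilon$-close} to a property $\cP$ if it can be made to satisfy $\cP$ by changing the adjacency of at most $\epsilon n^2$ pairs, and it is {\em $\epsilon$-far} from $\cP$ otherwise. This paper asks to what extent an untrusted prover can help with the following task.

\begin{definition}\label{deftest}{\bf (Testable property)}
An {\em $\epsilon$-tester} for $\cP$ on $n$-vertex graphs is a randomized algorithm that adaptively queries pairs of vertices of a graph $G$ on $[n]$. It must accept with probability at least $\frac23$ if $G\in\cP$, and with probability at most $\frac13$ if $G$ is $\epsilon$-far from $\cP$. We call $\cP$ {\em testable} if for every $\epsilon>0$ and every $n$ it has an $\epsilon$-tester whose number of queries is bounded by a function of $\epsilon$ alone.
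\end{definition}

This is the dense graph model of \cite{GGR}. We count only queries, and algorithms may depend on $n$ in an arbitrary way. See \cite{AFNS} for a characterization of the testable properties.

There are two standard ways of adding a prover. In the {\em non-deterministic testing} of Lov\'asz and Vesztergombi \cite{LV}, the certificate colors the pairs of vertices with a bounded number of colors, and the algorithm tests an isomorphism-invariant property of the colored graph. They proved that such certificates give no new testable properties. Gishboliner and Shapira \cite{GS} gave a proof with explicit bounds, and Karpinski and Mark\'o \cite{KM} extended the result to hypergraphs. The second way, which is the usual analogue of ${\rm MA}$ in property testing, was introduced by Gur and Rothblum \cite{GR} and, in an equivalent form, by Fischer, Goldhirsh and Lachish \cite{FGL}.

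\begin{definition}\label{defver}{\bf (Merlin--Arthur proof of proximity)}
An {\em $(\epsilon,p,q)$-verifier} for $\cP$ on $n$-vertex graphs is a randomized algorithm that reads a string $w\in\{0,1\}^p$, called the {\em proof}, and then makes at most $q$ adaptive queries to a graph $G$ on $[n]$, so that:
\begin{enumerate}
\item If $G\in\cP$, then for some $w$ it accepts with probability at least $\frac23$.
\item If $G$ is $\epsilon$-far from $\cP$, then for every $w$ it accepts with probability at most $\frac13$.
\end{enumerate}
\end{definition}

Here no symmetry is imposed on the verifier. The proof can point at particular vertices, and can prescribe any distribution of queries. A basic problem is to find the largest possible gap between constant-query verifiers and testers. For general properties of $N$-bit strings the gap is huge. There are properties with $p=O(\log N)$ and constant $q$ whose testers need $N^{1-O(1/q)}$ queries \cite{GR}. Dall'Agnol, Gur and Lachish \cite{DGL}, improving on \cite{FLV}, proved a nearly matching upper bound of $p\cdot N^{1-\Omega(1/(q\log q)^2)}$.

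For graph properties the problem remained open. Let $\ISO$ be the property that the vertex set splits into two halves that span isomorphic graphs and have no edges between them. This property is not testable \cite{AFKS}, but as observed in \cite{FGL}, it can be verified with $O(1/\epsilon)$ queries once the isomorphism is given, which takes $O(n\log n)$ bits. In the other direction, trying all proofs gives a tester with $O((p+1)2^pq)$ queries. Neither this bound nor that of \cite{DGL} implies testability unless $p$ is bounded. As far as we know, it was not even known whether a proof of length $O(\log n)$ can help. Our main result is the following.

\begin{theorem}\label{theo:main}
For every $\epsilon\in(0,1)$ and $q\geq1$ there is $c=c(\epsilon,q)$ such that the following holds. If a graph property $\cP$ has an $(\epsilon,p,q)$-verifier on $n$-vertex graphs, then it has a $2\epsilon$-tester on $n$-vertex graphs that makes at most
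$$
2^{2^{c(1+p/n)}}
$$
queries. In particular, $\cP$ is testable if and only if for every $\epsilon>0$ it can be verified with a proof of length $O_\epsilon(n)$ and $O_\epsilon(1)$ queries.
\end{theorem}

The proof gives $c=O(4^q/\epsilon)$, and $c=O(q^2/\epsilon)$ for non-adaptive verifiers. We have not tried to optimize $c$. The dependence on $p/n$, on the other hand, is best possible.

\begin{theorem}\label{theo:tight}
There is a constant $C$ such that for all integers $n,M$ with $C\leq M\leq\frac1C\log n$, some property of $n$-vertex graphs has an $(\epsilon,3n\log M,O(1/\epsilon^4))$-verifier for every $\epsilon\in(0,1)$, but has no $10^{-3}$-tester that makes at most $2^{M/5}$ queries.
\end{theorem}

Letting $M$ grow slowly, we see that proofs of any length $\omega(n)$ can verify a non-testable property. Taking $M=\Theta(\log n)$, we see from the two theorems that $\Theta(n\log\log n)$ is exactly the proof length at which the gap can first become polynomial in $n$.

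Our method also gives tight bounds for specific properties. Let $\cD_t$ be the property that there is a map $z$ from the vertex set onto $\F_2^t$ such that distinct vertices $u,v$ are adjacent exactly when $\ip{z(u)}{z(v)}=1$. We call $z(v)$ the {\em name} of $v$. Given the names, $\cD_t$ can be verified by checking $O(1/\epsilon)$ random pairs. For both $\ISO$ and $\cD_t$, the obvious proof is optimal.

\begin{theorem}\label{theo:examples}
Fix $q\geq1$ and let $\epsilon\leq10^{-3}$.
\begin{enumerate}
\item For large even $n$, every $(\epsilon,p,q)$-verifier for $\ISO$ has $p=\Omega_q(n\log n)$.
\item For $t_0(q)\leq t\leq\log n$, every $(\epsilon,p,q)$-verifier for $\cD_t$ has $p=\Omega_q(tn)$.
\end{enumerate}
\end{theorem}

A $p$-bit proof amounts to a decomposition of $\cP$ into $2^p$ parts, each of which can be distinguished from the inputs that are far from $\cP$. Fischer, Goldhirsh and Lachish \cite[Open Problem 1.4]{FGL} asked whether a property that is testable with $r$ queries has such a decomposition, with $O(1)$ queries per part, in which the number of parts is bounded by a moderate function of $r$. The answer is negative for any function of $r$, even for graph properties. Indeed, for fixed $t$ the property $\cD_t$ is testable by Theorem \ref{theo:main}, but if $t\geq t_0(q)$ then a decomposition with $q$ queries per part has $2^{\Omega(n)}$ parts.

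The theorem of \cite{LV} extends to hypergraphs, and in the absence of a proof, quantum queries give at most a polynomial speedup for graph properties \cite{BCGKPW}. Theorem \ref{theo:main} extends in neither direction. For $3$-uniform hypergraphs we query triples, and $\epsilon$-close refers to $\epsilon n^3$ changes.

\begin{theorem}\label{theo:fail}
In each of the following settings there is a non-testable property which, for every $\epsilon>0$, can be verified with a classical proof of length $O(\log^2n)$ and $O_\epsilon(1)$ queries:
\begin{enumerate}
\item Graphs, when the verifier may make quantum queries.
\item $3$-uniform hypergraphs, with classical queries.
\end{enumerate}
\end{theorem}

As in \cite{AFNS,GS}, our tester compares its input with a finite list of templates. The main task is to show that a proof for one graph can be transferred to any graph with the same template. One proof must serve a $2^{-p}$ fraction of the labelings of a graph in $\cP$, so a random such labeling lacks only $O(1+p/n)$ bits of entropy per vertex. We show that under this labeling, the verifier can notice a small change in cut distance only through the few pairs that it queries unusually often. Separating these pairs and bounding the rest by entropy follows \cite{FGL}, and the entropy tool is a version of the pinning lemma of \cite{Mon,RT}. Random labelings have also been used against ${\rm MA}$ proofs in the adjacency list model \cite{HLS}, by means of presampling \cite{CDG}.

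Section \ref{sec:tools} lists the known results that we use and states three auxiliary lemmas, which are proved in Section \ref{sec:aux}. Theorem \ref{theo:main} is proved in Section \ref{sec:proof}, and the other theorems in Section \ref{sec:other}.

\section{Tools and Preliminary Lemmas}\label{sec:tools}

We identify a graph on $[n]$ with its adjacency matrix, which has zero diagonal. We write $\log$ for the binary logarithm. Entropy $H$ and mutual information $I$ are defined with natural logarithms. We begin with the distance of Frieze and Kannan \cite{FK}.

\begin{definition}{\bf (Cut distance)}
For graphs $G,G'$ on $[n]$ put
$$
d_\square(G,G')=\frac1{n^2}\max_{S,T\subseteq[n]}\left|\sum_{u\in S,\,v\in T}\big(G'(u,v)-G(u,v)\big)\right|.
$$
\end{definition}

A bilinear form on a product of cubes attains its extremes at vertices. Hence for all $\varphi,\psi:[n]\to[0,1]$ we have
\begin{equation}\label{eq:cut}
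\left|\sum_{u,v}\big(G'(u,v)-G(u,v)\big)\varphi(u)\psi(v)\right|\leq n^2d_\square(G,G').
\end{equation}
We also use the unlabeled cut distance $\delta_\square$ of \cite{BCLSV}. It is a pseudometric on the set of all graphs, of any order, and we need only the following two facts about it.

\begin{lemma}\label{sample}{\bf (\cite[Theorems 2.3 and 2.9]{BCLSV})}
Let $G,G'$ be graphs on $[n]$.
\begin{enumerate}
\item Some graph $G''$ isomorphic to $G'$ satisfies $d_\square(G,G'')\leq32\,\delta_\square(G,G')^{1/67}$.
\item If $2\leq s\leq n$ and $S$ is a uniformly random set of $s$ vertices, then with probability at least $\frac23$ we have $\delta_\square(G,G[S])\leq10/\sqrt{\log s}$.
\end{enumerate}
\end{lemma}

The next two known results are needed only for Theorems \ref{theo:tight} and \ref{theo:fail}. The first is the existence of PCPs of proximity \cite{BGHSV,DR} of polynomial length, in the form given by Dinur \cite{Dinur} (see also \cite{GM}). We apply it to a circuit of size $O(m2^m)$ that decides membership in $\cC$. Here $\dist$ is the relative Hamming distance.

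\begin{lemma}\label{pcpp}{\bf (\cite{Dinur})}
There is an integer $\kappa$ such that for every $m\geq1$ and every non-empty $\cC\subseteq\{0,1\}^m$, there is a randomized test ${\cal T}_{\cC}$ that reads at most $\kappa$ bits of a pair $(y,\omega)\in\{0,1\}^m\times\{0,1\}^{2^{\kappa m}}$ and satisfies:
\begin{enumerate}
\item For every $y\in\cC$ there is $\omega$ such that $(y,\omega)$ is accepted with probability $1$.
\item Every $(y,\omega)$ is rejected with probability at least $\dist(y,\cC)/\kappa$.
\end{enumerate}
\end{lemma}

We fix one such test for each $\cC$, and call $(y,\omega)$ {\em valid} if it is accepted with probability $1$.

\begin{lemma}\label{yao}{\bf (\cite{GT})}
Consider two distributions on $r$-uniform hypergraphs on $[n]$. Suppose the first is supported on $\cP$, and the second is $\epsilon$-far from $\cP$ with probability at least $\frac9{10}$. Suppose also that the hypergraphs they induce on a uniformly random sequence of $rq$ distinct vertices have total variation distance at most $\frac1{10}$. Then $\cP$ has no $\epsilon$-tester with $q$ queries.
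\end{lemma}

Indeed, after a random relabeling of the input, each new vertex touched by a tester is uniform among the untouched ones. So its acceptance probabilities under the two distributions differ by at most $\frac1{10}$, whereas they should differ by at least $\frac23-\frac13-\frac1{10}$.

We now come to the auxiliary lemmas. In the next two definitions and in Lemma \ref{biaslemma}, we fix an integer $q$ and graphs $G,G'$ on $[n]$, and put $D=G'-G$.

\begin{definition}{\bf (Simple function)}
A function $\Psi:[n]^2\to[-1,1]$ is {\em simple} if there are two partitions of $[n]$, into at most $2^q$ parts each, such that $\Psi$ is constant on $A\times B$ for every part $A$ of the first and $B$ of the second.
\end{definition}

\begin{definition}{\bf (Bias)}
For random variables $X,Y$ with values in $[n]$ put
$$
\bias(X,Y)=\max_{\Psi\ {\rm simple}}\big|\E\,[D(X,Y)\Psi(X,Y)]\big|.
$$
For a further random variable $Z$, let $\bias(X,Y\mid Z)$ be the average over $Z$ of the bias of the conditional distribution of $(X,Y)$. We also write $\Delta(X\mid Z)=\ln n-H(X\mid Z)$.
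\end{definition}

The first lemma says that if two vertices are nearly independent and each has nearly full entropy, then they cannot detect a small cut distance.

\begin{lemma}\label{biaslemma}
For all $X,Y,Z$ as above and every $\lambda>0$,
$$
\bias(X,Y\mid Z)\leq4^qe^{2\lambda}d_\square(G,G')+\frac{\Delta(X\mid Z)+\Delta(Y\mid Z)+2}{\lambda}+\sqrt{2I(X;Y\mid Z)}\;.
$$
\end{lemma}

Lemma \ref{biaslemma} is proved in Subsection \ref{subsec:bias}. The second lemma supplies a suitable $Z$. The pinning lemma is usually applied to a small set of coordinates. We apply it to a set that contains almost all of them, since this set has to contain all the other vertices examined by the verifier. We write $X_S=(X_i)_{i\in S}$.

\begin{lemma}\label{pinning}
Let $q\geq1$ and $n\geq8q$, and let $X=(X_1,\ldots,X_n)$ be a random element of $[n]^n$ with $H(X)\geq n\ln n-Kn$. Then there is $0\leq j\leq n-2$ with the following properties, where $(a,b)$ is a uniformly random pair of distinct indices and $S$ is a uniformly random $j$-subset of $[n]\setminus\{a,b\}$:
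\begin{enumerate}
\item $\E_{a,b,S}\,\Delta(X_a\mid X_S)\leq16qK$.
\item $\E_{a,b,S}\,I(X_a;X_b\mid X_S)\leq256q^2K/n$.
\item Given $a,b$, each set $W\subseteq[n]\setminus\{a,b\}$ with $|W|\leq2q$ is contained in $S$ with probability at least $\frac12$.
\end{enumerate}
\end{lemma}

Lemma \ref{pinning} is proved in Subsection \ref{subsec:pinning}. The third lemma, proved in Subsection \ref{subsec:random}, records two standard facts about random graphs.

\begin{lemma}\label{random}
Let $\Gamma$ be a graph on $[n]$ with $N\geq n^2/5$ edges, and let ${\cal F}$ be a family of at most $2^{0.6N}$ graphs on $[n]$. Let $R$ contain each edge of $\Gamma$ independently with probability $\frac12$. Then with probability $1-o(1)$:
\begin{enumerate}
\item $R$ differs from every member of ${\cal F}$ in more than $n^2/200$ pairs.
\item $\left|\sum_{u\in S,\,v\in T}\big(R(u,v)-\frac12\Gamma(u,v)\big)\right|\leq2n^{3/2}$ for all $S,T\subseteq[n]$.
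\end{enumerate}
\end{lemma}

\section{The Proof of Theorem \ref{theo:main}}\label{sec:proof}

Once its proof and its coins are fixed, a verifier is a decision tree of depth at most $q$. Querying all internal nodes of this tree makes it non-adaptive, with fewer than $2^q$ queries. So we assume in this section that $\cP$ has a {\em non-adaptive} $(\epsilon,p,q)$-verifier, and prove the theorem with $c=O(q^2/\epsilon)$. Put
$$
K=1+\frac pn,\qquad\theta=\frac{q^2K}{\epsilon},\qquad\gamma=e^{-1000\theta},\qquad\delta=\frac12\left(\frac{\gamma}{32}\right)^{67},\qquad s=\left\lceil2^{100/\delta^2}\right\rceil.
$$
The heart of the proof is the following lemma.

\begin{lemma}\label{transfer}{\bf (Transfer)}
If $G\in\cP$ and $d_\square(G,G')\leq\gamma$, then $G'$ is $2\epsilon$-close to $\cP$.
\end{lemma}

We first show how it yields a tester.

\begin{definition}{\bf (Good template)}
A graph $F$ on $s$ vertices is a {\em good template} if $\delta_\square(F,G^*)\leq\delta$ for some $n$-vertex graph $G^*\in\cP$.
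\end{definition}

If $n<s$, the tester reads the whole input $G$. Otherwise it picks a uniformly random set $S$ of $s$ vertices, and accepts if and only if $G[S]$ is a good template. In both cases it makes at most $s^2=2^{2^{O(\theta)}}$ queries.

By Lemma \ref{sample}, with probability at least $\frac23$ we have $\delta_\square(G,G[S])\leq\delta$. We check that the tester is then correct. If $G\in\cP$, then $G[S]$ is good. Conversely, if $G[S]$ is good, then $\delta_\square(G,G^*)\leq2\delta$ for some $n$-vertex $G^*\in\cP$. By Lemma \ref{sample} we can relabel $G^*$ so that $d_\square(G,G^*)\leq32(2\delta)^{1/67}=\gamma$, and then Lemma \ref{transfer} shows that $G$ is $2\epsilon$-close to $\cP$. This gives the required tester. The last assertion of the theorem follows, since a tester is a verifier with $p=0$. It remains to prove the lemma.

\begin{proof}[Proof (of Lemma \ref{transfer})]
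We may assume that $G\neq G'$. Then $\gamma\geq d_\square(G,G')\geq n^{-2}$, and since $\theta\geq q$ we get
\begin{equation}\label{eq:n}
n\geq e^{500\theta}\geq10^5\theta^2\geq8q.
\end{equation}
For a permutation $x=(x_1,\ldots,x_n)$ of $[n]$, let $G^x$ be the graph given by $G^x(a,b)=G(x_a,x_b)$. All these graphs satisfy $\cP$. So there are a proof $w$ and a set $\Pi$ of at least $2^{-p}n!$ permutations such that, given $w$, the verifier accepts $G^x$ with probability at least $\frac23$ for every $x\in\Pi$. Let $X$ be uniform in $\Pi$. As $n!\geq(n/e)^n$,
$$
H(X)\geq n\ln n-n-p\ln2\geq n\ln n-Kn.
$$

Given $w$, the verifier draws a set $Q$ of at most $q$ pairs together with a function $h:\{0,1\}^Q\to\{0,1\}$, and outputs the value of $h$ on the answers. Let $f(J)$ be the probability that it accepts a graph $J$. For a pair $e$ put $P(e)=\Pr[e\in Q]$. Call $e$ {\bf heavy} if $P(e)>q/(\epsilon n^2)$, and {\bf light} otherwise. Since $\sum_eP(e)\leq q$, at most $\epsilon n^2$ pairs are heavy. Let $J_x$ be the graph that agrees with $G^x$ on the heavy pairs and with $(G')^x$ on the light pairs.

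Let $j$ be given by Lemma \ref{pinning}. For a pair $e=\{a,b\}$ define
$$
\beta(e)=\E_S\,\bias(X_a,X_b\mid X_S),
$$
where $S$ is a uniformly random $j$-subset of $[n]\setminus e$. As $D=G'-G$ is symmetric, the order of $a$ and $b$ does not matter. We need two claims.

\begin{claim}\label{clm:average}
$\sum_e\beta(e)\leq\frac{\epsilon n^2}{8q}$.
\end{claim}

\begin{claim}\label{clm:hybrid}
$\left|\E f(J_X)-\E f(G^X)\right|\leq2\sum_{e\ {\rm light}}P(e)\beta(e)$.
\end{claim}

Together they give
$$
\E f(J_X)\geq\frac23-2\cdot\frac{q}{\epsilon n^2}\cdot\frac{\epsilon n^2}{8q}=\frac5{12}\;.
$$
So $f(J_x)>\frac13$ for some $x$, and therefore $J_x$ is $\epsilon$-close to $\cP$. The graphs $J_x$ and $(G')^x$ differ only on heavy pairs. Hence $(G')^x$ is $2\epsilon$-close to $\cP$, and so is $G'$.
\end{proof}

\begin{proof}[Proof (of Claim \ref{clm:average})]
Apply Lemma \ref{biaslemma} with $\lambda=408\theta$, and average over $a,b$ and $S$. By Lemma \ref{pinning} and the concavity of the square root, the average of $\beta(e)$ over all pairs is at most
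$$
4^qe^{816\theta}\gamma+\frac{32qK+2}{408\theta}+\sqrt{\frac{512q^2K}{n}}\;.
$$
Each of the three terms is at most $\epsilon/(12q)$. Indeed, the first is at most $e^{-182\theta}\leq1/(182\theta)$. The second is at most $34qK/(408\theta)=\epsilon/(12q)$. By (\ref{eq:n}), the square of the third is at most $512\epsilon^2/(10^5q^2)$. Thus the average is at most $\epsilon/(4q)$, and there are fewer than $n^2/2$ pairs.
\end{proof}

\begin{proof}[Proof (of Claim \ref{clm:hybrid})]
Fix $Q$ and $h$, which are independent of $X$. We pass from the answers given by $G^X$ to those given by $J_X$ by going over the light pairs of $Q$ in a fixed order. In the step of $e=\{a,b\}$, we replace the answer $G(X_a,X_b)$ with $G'(X_a,X_b)$. This changes the output by
$$
D(X_a,X_b)\cdot\Psi,
$$
where $\Psi\in\{-1,0,1\}$ is the value of $h$ with answer $1$ at $e$, minus its value with answer $0$ at $e$. Here every other pair $\{u,v\}\in Q$ keeps its current answer, which is either $G(X_u,X_v)$ or $G'(X_u,X_v)$. Which of the two it is does not depend on $X$.

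Let $W$ be the set of vertices other than $a,b$ that belong to pairs of $Q$, so that $|W|\leq2q$. Take any $S$ with $W\subseteq S\subseteq[n]\setminus e$, and condition on $X_S$. No pair of $Q\setminus\{e\}$ contains both $a$ and $b$. So each of the answers to these pairs is now a constant, a function of $X_a$, or a function of $X_b$. Since there are at most $q$ answers, $\Psi$ is a simple function of $(X_a,X_b)$. It follows that
$$
\big|\E\,[D(X_a,X_b)\Psi]\big|\leq\bias(X_a,X_b\mid X_S).
$$
The left side does not depend on $S$. We average over the $j$-subsets of $[n]\setminus e$ that contain $W$. By item 3 of Lemma \ref{pinning} these are at least half of all the $j$-subsets, and the bias is non-negative. Hence the left side is at most $2\beta(e)$. Summing over the light pairs of $Q$ and then averaging over $(Q,h)$ proves the claim.
\end{proof}

\section{Proofs of Theorems \ref{theo:tight}, \ref{theo:examples} and \ref{theo:fail}}\label{sec:other}

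Two of the constructions below store PCPs of proximity in a negligible part of the input, a device due to Fischer and Fortnow \cite{FF}.

\subsection{Proof of Theorem \ref{theo:tight}}

Take $C\geq2\kappa$ large, and put $\ell=2^{\kappa M}$ and $L=\lfloor2^{M/2}\rfloor$. Then $2^M\leq\ell\leq\sqrt n$. A {\em layout} consists of a partition $[n]=U\cup A\cup B_1\cup\cdots\cup B_M$ with $|U|=\ell$ and $|B_j|=\lfloor n/(2M)\rfloor$, an ordering of $U$, and a vertex $r_j\in B_j$ for each $j$. Note that $|A|\geq n/3$ and $n/(3M)\leq|B_j|\leq n/(2M)$. Given a graph $G$ and a layout, each $v\in A$ has two strings
$$
y(v)=(G(v,r_j))_{j\in[M]}\qquad\mbox{and}\qquad\omega(v)=(G(v,u))_{u\in U}\;.
$$
A graph satisfies $\cP$ if there are a layout and a non-empty $\cC\subseteq\{0,1\}^M$ with $|\cC|\leq L$ such that:
\begin{enumerate}
\item[(a)] $A$ and $\bigcup_jB_j$ are independent sets, and $G(v,u)=y(v)_j$ for all $j$, $v\in A$ and $u\in B_j$.
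\item[(b)] For every $v\in A$, the pair $(y(v),\omega(v))$ is valid for ${\cal T}_{\cC}$.
\end{enumerate}

\begin{claim}
For every $\epsilon\in(0,1)$, the property $\cP$ has an $(\epsilon,3n\log M,O(1/\epsilon^4))$-verifier.
\end{claim}

\begin{proof}
If $n<4/\epsilon^2$ we read the whole graph. Otherwise, the proof lists the layout and $\cC$. This takes at most $n\lceil\log(M+2)\rceil+(\ell+M)\lceil\log n\rceil+2^M\leq3n\log M$ bits. In one round, the verifier checks (a) on a random pair of vertices outside $U$, and runs ${\cal T}_{\cC}$ on $(y(v),\omega(v))$ for a random $v\in A$. A round uses $O(1)$ queries and never rejects a correct proof.

Suppose that a round rejects with probability at most $\eta=\epsilon/(\kappa+1)$. We can then enforce (a) with at most $\eta n^2/2$ changes, without affecting any $y(v)$. Next we replace each $y(v)$ with a nearest word of $\cC$, keeping (a). By Lemma \ref{pcpp} this costs at most $\frac n2\sum_{v\in A}\dist(y(v),\cC)\leq\kappa\eta n^2/2$ changes. Finally, we enforce (b) with at most $\ell n\leq\epsilon n^2/2$ changes. So $G$ is $\epsilon$-close to $\cP$. Hence $O(1/\epsilon)$ rounds suffice.
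\end{proof}

For the lower bound, fix a layout and consider two distributions on graphs satisfying (a). In the first, we choose independent uniform words $c_1,\ldots,c_L\in\{0,1\}^M$. Each $v\in A$ picks an independent uniform index $i\in[L]$ and sets $y(v)=c_i$. We choose $\omega(v)$ so that (b) holds with $\cC=\{c_1,\ldots,c_L\}$, and thus the graph satisfies $\cP$. In the second distribution, the words $y(v)$ are independent and uniform, and the vertices of $U$ are isolated.

Sample $2q$ vertices, where $q\leq2^{M/5}$. The two induced graphs can be coupled to be equal, unless the sample meets $U$ or two sampled vertices of $A$ pick the same index. This has probability at most $2q\ell/n+2q^2/L<\frac1{10}$. By Lemma \ref{yao}, the theorem now follows from the next claim.

\begin{claim}
A graph $G$ from the second distribution is $10^{-3}$-far from $\cP$ with probability at least $\frac9{10}$.
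\end{claim}

\begin{proof}
We have $|A|/2^M\geq\sqrt n/3$. So by Chernoff's bound, with probability at least $\frac9{10}$ no word equals $y(v)$ for more than $2|A|/2^M$ vertices $v\in A$. Assume this, and take any $G^*\in\cP$. By isolating the set $U$ of the layout of $G^*$, which takes at most $n^{3/2}$ changes, we get a graph $G^{**}$ whose vertices have at most $L+M+1$ distinct neighborhoods.

From now on, $A$ and $B_j$ refer to the layout of $G$. For $v\in A$ define a word $c(v)$ by setting $c(v)_j=1$ if and only if $v$ is adjacent in $G^{**}$ to at least half of $B_j$. There are at most $L+M+1$ distinct words $c(v)$. A Hamming ball of radius $M/20$ has at most $2^{0.3M}$ words, so at most $(L+M+1)2^{0.3M}\leq2^M/4$ words lie within $M/20$ of one of them. Therefore, for at least half of the vertices $v\in A$, the words $y(v)$ and $c(v)$ differ in more than $M/20$ coordinates. Each such coordinate $j$ gives at least $|B_j|/2$ pairs between $v$ and $B_j$ on which $G$ and $G^{**}$ differ. Thus $G$ and $G^*$ differ in at least
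$$
\frac n6\cdot\frac M{20}\cdot\frac n{6M}-n^{3/2}>\frac{n^2}{1000}
$$
pairs.
\end{proof}

\subsection{Proof of Theorem \ref{theo:examples}}

We may assume that $\epsilon=10^{-3}$. Make the verifier non-adaptive and apply Lemma \ref{transfer}. We get that if $G\in\cP$ and $R$ is $2\epsilon$-far from $\cP$, then
\begin{equation}\label{eq:lower}
p\geq\left(\frac{\ln(1/d_\square(G,R))}{10^6\cdot4^q}-1\right)n.
\end{equation}
In both cases we take $R$ as in Lemma \ref{random}, with ${\cal F}$ the family of graphs on $[n]$ that satisfy the property. Then $R$ is $2\epsilon$-far from the property.

For $\ISO$, let $\Gamma$ consist of two disjoint cliques of order $n/2$. Then $|{\cal F}|\leq n!\,2^{N/2}\leq2^{0.6N}$. Let $G\in\ISO$ be obtained from $R$ by replacing its second half with a copy of its first half. By item 2 of Lemma \ref{random}, $d_\square(G,R)\leq4/\sqrt n$. So (\ref{eq:lower}) gives $p=\Omega_q(n\log n)$.

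For $\cD_t$, note that $n\geq2^{t_0}$ is large, and let $\Gamma$ be complete. Then $|{\cal F}|\leq2^{tn}\leq2^{0.6N}$. Choose $G\in\cD_t$ in which each name is used at most $2n/2^t$ times. For any set of vertices, the vector that counts its vertices of each name has Euclidean norm at most $2n2^{-t/2}$. The matrix $\big((-1)^{\ip z{z'}}\big)_{z,z'\in\F_2^t}$ has operator norm $2^{t/2}$. Hence for all $S,T\subseteq[n]$,
$$
\left|\sum_{u\in S,\,v\in T}\left(G(u,v)-\tfrac12\Gamma(u,v)\right)\right|\leq\frac12\left|\sum_{u\in S,\,v\in T}(-1)^{\ip{z(u)}{z(v)}}\right|+\frac n2\leq2n^22^{-t/2}+\frac n2\;.
$$
As $2^t\leq n$, this gives $d_\square(G,R)\leq5\cdot2^{-t/2}$. So (\ref{eq:lower}) gives $p=\Omega_q(tn)$ once $t\geq t_0(q)$.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{theo:fail}}

In both parts we may assume that $n$ is large in terms of $\epsilon$, since otherwise the verifier can read its whole input.

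\begin{proof}[Proof (of item 1)]
Take $\cD_t$ with $t=\lfloor\log\log n\rfloor$. It is not testable, by Theorem \ref{theo:examples} with $p=0$. The proof lists distinct vertices $u_y$, for $y\in\F_2^t$, where $u_y$ is supposed to have the name $y$. This takes $O(\log^2n)$ bits. Let $U$ be the set of these vertices.

We use the algorithm of Bernstein and Vazirani \cite{BV}, which was introduced to property testing in \cite{BFNR}. For $v\notin U$, one quantum query prepares the state $2^{-t/2}\sum_y(-1)^{G(v,u_y)}|y\rangle$. Measuring it in the Hadamard basis gives a random vector $\hat z(v)\in\F_2^t$. In one round, the verifier picks a random pair $v,v'$ outside $U$, obtains $\hat z(v)$ and $\hat z(v')$ in independent runs, and checks that $G(v,v')=\ip{\hat z(v)}{\hat z(v')}$. If the proof is correct then $\hat z(v)=z(v)$ always, so the round accepts.

Suppose that a round rejects with probability at most $\epsilon$. Give each $v\notin U$ an independent random name distributed as $\hat z(v)$, and give $u_y$ the name $y$. The expected number of pairs whose adjacency disagrees with these names is at most $\epsilon n^2/2+2^tn\leq\epsilon n^2$. So $G$ is $\epsilon$-close to $\cD_t$, and $O(1/\epsilon)$ rounds suffice.
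\end{proof}

\begin{proof}[Proof (of item 2)]
Put $k=2^t$ and $\ell=2^{3\kappa k}$, where $t$ is the largest integer with $\ell+1\leq\log n$. Note that $t$ tends to infinity with $n$. For $z\in\F_2^t$ let $\Had(z)=(\ip zy)_{y\in\F_2^t}\in\{0,1\}^k$. Any two of these words differ in $k/2$ coordinates. Let $\cC\subseteq\{0,1\}^{3k}$ consist of the words $(\Had(z),\Had(z'),b,\ldots,b)$ with $b=\ip z{z'}$.

Let $G$ be a $3$-uniform hypergraph and let $U=(u_0,\ldots,u_\ell)$ be a sequence of distinct vertices. For distinct $v,v'\notin U$ define
$$
\alpha(v)=(G(v,u_0,u_i))_{i\in[k]},\qquad\chi(v,v')=G(v,v',u_0),\qquad\omega(v,v')=(G(v,v',u_i))_{i\in[\ell]}\;.
$$
Let $y(v,v')$ consist of $\alpha(v)$, $\alpha(v')$ and $k$ copies of $\chi(v,v')$. We say that $G$ satisfies $\cP$ if for some $U$:
\begin{enumerate}
\item[(a)] For every pair $v,v'$ outside $U$, at least one of $(y(v,v'),\omega(v,v'))$ and $(y(v',v),\omega(v,v'))$ is valid for ${\cal T}_{\cC}$.
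\item[(b)] A triple outside $U$ is an edge if and only if the sum of $\chi$ over its three pairs is odd.
\end{enumerate}
Condition (a) implies that the vertices outside $U$ have names $z(v)$ with $\chi(v,v')=\ip{z(v)}{z(v')}$. Conversely, $\alpha,\chi$ and $\omega$ are stored in different triples, so every choice of $U$ and of names $z$ is realized by some $G_z\in\cP$.

The proof lists $U$, using $O(\log^2n)$ bits. In one round, the verifier checks (b) on a random triple outside $U$. It also picks a random pair outside $U$, runs ${\cal T}_{\cC}$ independently on the two alternatives in (a), and rejects if both runs reject. A round uses $O(1)$ queries and never rejects a correct proof.

Suppose that a round rejects with probability at most $\eta$. Choose $z(v)$ so that $\Had(z(v))$ is nearest to $\alpha(v)$. Every other Hadamard word then differs from $\alpha(v)$ in at least $k/4$ coordinates. So if $\chi(v,v')\neq\ip{z(v)}{z(v')}$, both $y(v,v')$ and $y(v',v)$ have relative distance at least $\frac1{12}$ from $\cC$. By Lemma \ref{pcpp}, this happens for at most a $(12\kappa)^2\eta$ fraction of the pairs. Hence $G$ and $G_z$ differ in at most $(1+3(12\kappa)^2)\eta n^3+(\ell+1)n^2$ triples. This is at most $\epsilon n^3$ for a suitable $\eta=\Theta(\epsilon)$, so $O(1/\epsilon)$ rounds suffice.

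To see that $\cP$ is not testable, fix $q$ and let $n$ tend to infinity. The first distribution is $G_z$, with $U$ fixed and the names independent and uniform. The second is the hypergraph $G_R$ of triples that span an odd number of edges in a uniformly random graph $R$. A sample of $3q$ vertices misses $U$ with probability $1-o(1)$, and their names are linearly independent with probability at least $1-2^{3q-t}$. Expose these names one at a time. As long as the exposed names are linearly independent, their inner products with the next name are independent uniform bits. So the two samples have total variation distance $o(1)$.

Finally, suppose that $G_R$ is $10^{-3}$-close to a member of $\cP$, with sequence $U^*$ and names $z$. Some $v\notin U^*$ lies in at most $n^2/250$ of the triples on which the two differ. Put $\sigma(a)=R(v,a)+\ip{z(v)}{z(a)}\in\F_2$. Then for all but $n^2/250+(\ell+2)n\leq n^2/200$ pairs $a,a'$ we have
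$$
R(a,a')=\ip{z(a)}{z(a')}+\sigma(a)+\sigma(a'),
$$
where $z$ and $\sigma$ are extended arbitrarily to $[n]$. The right side describes one of at most $2^{(t+1)n}$ graphs, so by Lemma \ref{random} this has probability $o(1)$. Lemma \ref{yao} now shows that $\cP$ has no $10^{-3}$-tester with $q$ queries.
\end{proof}

\section{Proofs of Auxiliary Lemmas}\label{sec:aux}

\subsection{Proof of Lemma \ref{biaslemma}}\label{subsec:bias}

It is enough to treat a constant $Z$. The general case then follows by averaging over $Z$, since the square root is concave. Fix a simple function $\Psi$, and let $X',Y'$ be independent variables distributed as $X$ and $Y$. Since $|D\Psi|\leq1$, Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\big|\E\,[(D\Psi)(X,Y)]-\E\,[(D\Psi)(X',Y')]\big|\leq\sqrt{2I(X;Y)}\;.
\end{equation}

Put $\rho(u)=n\Pr[X=u]$ and $\tau(v)=n\Pr[Y=v]$. Then $\E\ln\rho(X)=\Delta(X)$. The negative part of $\ln\rho(X)$ has expectation
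$$
\frac1n\sum_{u:\,0<\rho(u)<1}\rho(u)\ln\frac1{\rho(u)}\leq1,
$$
so its positive part has expectation at most $\Delta(X)+1$. The same holds for $Y$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\Pr\big[\rho(X')>e^\lambda\ \mbox{ or }\ \tau(Y')>e^\lambda\big]\leq\frac{\Delta(X)+\Delta(Y)+2}{\lambda}\;.
\end{equation}

Let $A\times B$ be one of the at most $4^q$ rectangles on which $\Psi$ is constant. Put $\varphi(u)=e^{-\lambda}\rho(u)$ if $u\in A$ and $\rho(u)\leq e^\lambda$, and $\varphi(u)=0$ otherwise. Define $\psi$ from $B$ and $\tau$ in the same way. Outside the event in (\ref{eq:markov}), the contribution of $A\times B$ to $\E\,[(D\Psi)(X',Y')]$ has absolute value at most
$$
\frac{e^{2\lambda}}{n^2}\left|\sum_{u,v}D(u,v)\varphi(u)\psi(v)\right|\leq e^{2\lambda}d_\square(G,G'),
$$
by (\ref{eq:cut}). Summing over the rectangles and adding (\ref{eq:pinsker}) and (\ref{eq:markov}) proves the lemma.\hfill$\blacksquare$

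\subsection{Proof of Lemma \ref{pinning}}\label{subsec:pinning}

Let $a_1,\ldots,a_n$ be a uniformly random ordering of $[n]$, and for $0\leq j\leq n-1$ put
$$
\Delta_j=\E_{a_1,\ldots,a_n}\,\Delta\big(X_{a_{j+1}}\mid X_{a_1},\ldots,X_{a_j}\big)\geq0.
$$
By the chain rule, $\sum_j\Delta_j=n\ln n-H(X)\leq Kn$. For $j\leq n-2$ and $a,b,S$ as in the statement, we have
$$
\Delta_j=\E_{a,b,S}\,\Delta(X_a\mid X_S)\qquad\mbox{and}\qquad\Delta_{j+1}-\Delta_j=\E_{a,b,S}\,I(X_a;X_b\mid X_S).
$$
In particular, the sequence $\Delta_j$ is non-decreasing.

Put $m=\lfloor n/(8q)\rfloor\geq n/(16q)$. The last $m$ terms of the sequence are all at least $\Delta_{n-m}$, so $\Delta_{n-m}\leq Kn/m\leq16qK$. The $m$ differences $\Delta_{j+1}-\Delta_j$ with $n-2m\leq j<n-m$ sum to at most $\Delta_{n-m}$. Choose $j$ in this range whose difference is at most $Kn/m^2\leq256q^2K/n$. This gives item 2, and item 1 holds because $\Delta_j\leq\Delta_{n-m}$. Finally, each element of $[n]\setminus\{a,b\}$ lies outside $S$ with probability
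$$
\frac{n-2-j}{n-2}\leq\frac{2m-2}{n-2}\leq\frac{2m}n\leq\frac1{4q}\;,
$$
and a union bound gives item 3.\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{random}}\label{subsec:random}

Since $n^2/200\leq N/40$, at most $\sum_{i\leq N/40}\binom Ni\leq2^{0.2N}$ subgraphs of $\Gamma$ differ from a given graph in at most $n^2/200$ pairs. So item 1 fails with probability at most $2^{0.6N+0.2N-N}=o(1)$.

For fixed $S$ and $T$, the sum in item 2 consists of at most $n^2/2$ independent terms, one for each edge of $\Gamma$. Each term has mean zero and lies in $[-1,1]$. By Hoeffding's inequality, the sum exceeds $2n^{3/2}$ in absolute value with probability at most $2e^{-4n}$. A union bound over the $4^n$ choices of $S$ and $T$ gives item 2.\hfill$\blacksquare$

\end{document}
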